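\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Vertex-Unfoldings\\of Nonsimplicial Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a linear-time algorithm that vertex-unfolds any closed surface
made of triangles and parallelograms. It also handles boundary and facets
of arbitrary shape, provided that only triangles touch them. As a
consequence, orthogonal polyhedra of every genus have grid
vertex-unfoldings. We then construct a polyhedron, homeomorphic to a sphere,
whose facets are convex polygons with at most six sides and which has no
vertex-unfolding. This answers a question of Demaine, Eppstein, Erickson,
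Hart, and O'Rourke.
\end{abstract}

% ----------------------------------------------------------------------
\section{Introduction}

A \emph{vertex-unfolding} of a polyhedron lays its facets in the plane
without overlap, so that hinges at shared vertices hold them together in
one piece. Demaine, Eppstein, Erickson, Hart, and O'Rourke~\cite{DEEHO}
introduced this notion and proved that every connected triangulated
$2$-manifold can be vertex-unfolded in linear time. They asked whether
vertex-unfoldings exist for all polyhedra with simply connected facets, or
at least for all polyhedra with convex facets.

Positive results have since come in two directions. Endo and
Suzuki~\cite{ES} treated genus-zero polyhedra in which no two
non-triangular facets share a vertex. Demaine, Iacono, and
Langerman~\cite{DIL} studied \emph{grid} vertex-unfoldings of orthogonal
polyhedra, where the surface is first divided into rectangles by the
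coordinate planes through its vertices. Damian, Flatland, and
O'Rourke~\cite{DFO} showed that these exist in genus zero, and Garcia,
Gutierrez, Ruiz, and Winslow~\cite{GGRW} reached genus one. Our first
theorem contains all of these existence results.

\begin{theorem}\label{thm:main}
Let $\M$ be a connected polygonal $2$-manifold, possibly with boundary.
Suppose that only triangles touch the boundary, and that whenever two
non-triangular facets share a vertex, both are parallelograms. Then $\M$
has a vertex-unfolding, and one can be found in linear time.
\end{theorem}

\noindent
There is no restriction on genus or orientability. The case of rectangles
gives the following.

\begin{cor}
Every orthogonal polyhedron whose surface is a connected $2$-manifold, of
any genus, has a grid vertex-unfolding.
\end{cor}

On the negative side, Abel, Demaine, and Demaine~\cite{ADD} found a
polyhedron with no vertex-unfolding that is \emph{topologically convex},
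meaning that it has the graph of a convex polyhedron. Their example relies
on nonconvex facets. Our second theorem settles the question for convex
facets, and shows that a linear number of pieces may be needed.

\begin{theorem}\label{thm:no}
For every $m\ge 3$ there is a topologically convex polyhedron in $\R^3$
with at most $50m+2$ facets, each a convex polygon with at most six sides,
that has no vertex-unfolding. In fact, it cannot be vertex-unfolded into
fewer than $m/2$ pieces.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:overview}
and~\ref{sec:paths}, and Theorem~\ref{thm:no} in Section~\ref{sec:convex}.
Section~\ref{sec:discussion} describes what remains open.

% ----------------------------------------------------------------------
\section{Algorithm Overview}\label{sec:overview}

A \emph{polygonal $2$-manifold} is a surface formed by gluing finitely many
simple Euclidean polygons, its \emph{facets}, edge to edge. We assume that
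the corners of each facet are distinct vertices. (A triangulation that
violates this can first be cut open into a triangulated polygon.) A
\emph{layout} places each facet isometrically in the plane, with pairwise
disjoint interiors. Two facets are \emph{hinged} in a layout if they share
a vertex whose two copies are placed at the same point. The \emph{pieces}
of the layout are the connected components of this relation, and a
vertex-unfolding is a layout with one piece.

A \emph{chord} of a facet is a pair of distinct vertices of that facet.
Choosing one chord in each facet gives a multigraph, which we call a
\emph{chord graph}; we ignore isolated vertices when speaking of its
components. If a chord graph is connected and has at most two vertices of
odd degree, then it has an Euler trail. Such a trail is a \emph{facet path}
in the sense of~\cite{DEEHO}.

A chord $uv$ is \emph{antipodal} if its facet lies in a strip between two
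parallel lines, one through $u$ and the other through $v$. The strip
construction of~\cite{DEEHO}, also used in~\cite{ES}, needs only this
property.

\begin{lemma}\label{lem:strip}
If $\M$ has a facet path whose chords are all antipodal, then $\M$ has a
vertex-unfolding.
\end{lemma}

\begin{proof}
Rotate each facet so that its strip is vertical and the path crosses it
from left to right. Translate each facet in turn so that its chord begins
where the previous chord ends. Consecutive facets are then hinged, and the
strips have disjoint interiors.
\end{proof}

As explained in~\cite{DEEHO}, the connections at each vertex can be
re-paired so that the path does not cross itself on the surface. This
changes no chord, so our unfoldings can be made noncrossing as well.

Every polygon has an antipodal chord: join a leftmost vertex to a rightmost
one. In a triangle or a parallelogram, \emph{every} chord is antipodal. For
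a side of a triangle, take lines parallel to the median to that side. For
a side of a parallelogram, extend the two adjacent sides, and for a
diagonal, take lines parallel to the other diagonal.

Call a facet \emph{exceptional} if it is neither a triangle nor a
parallelogram, and fix an antipodal chord in each exceptional facet. To
prove Theorem~\ref{thm:main}, it remains to extend these chords to a facet
path.

% ----------------------------------------------------------------------
\section{Facet Paths in 2-Manifolds}\label{sec:paths}

The proof for triangles in~\cite{DEEHO} begins by cutting the surface into
a tree of facets. A tree of quadrilaterals need not have a facet path, so
we recurse on sets of vertices instead.

A \emph{mesh} is a connected closed surface subdivided into topological
facets with two, three, or four sides, each with distinct corners. Parallel
edges are allowed. Facets with two sides are \emph{digons}. A set $U$ of
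vertices is \emph{connected} if it induces a connected subgraph of the edge
graph. Let $F(U)$ be the set of facets having a side with both ends in $U$.
A facet $g$ is an \emph{entrance} to $U$ if it has a vertex outside $U$,
and $g\cap U$ is either a single vertex or the two ends of a side of $g$.

In the next lemma the entrance receives only one end of its chord. We call
this end a \emph{stub}; it adds one to the degree of its vertex. The other
end is left free, so that it can later correct a parity outside $U$.

\begin{lemma}\label{lem:entrance}
Let $U$ be a connected set of at least two vertices of a mesh, let $g$ be
an entrance to $U$, and prescribe a parity at each vertex of $U$. We can
place a stub at some vertex $x\in g\cap U$ and choose a chord in each facet
of $F(U)\setminus\{g\}$ so that
\begin{enumerate}
\item[(a)] the degree of each vertex of $U$ has the prescribed parity, and
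\item[(b)] every chosen chord is connected, through chosen chords, to $x$
or to a vertex outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|U|$; when $|U|=2$, the argument makes no recursive
call. Pick $r\in g\cap U$, and let $U_1,\dots,U_k$ be the components of
$U\setminus\{r\}$. In a facet with at most four sides, each vertex equals
or is adjacent to an end of any given side. Hence
\begin{equation}\label{eq:sep}
\text{no facet of $F(U_i)$ has a vertex in $U_l$, for $l\ne i$.}
\end{equation}

We first find an entrance to each component. At least one side of $g$ at
$r$ leads out of $U$. List the edges at $r$ in cyclic order as
$e_1,\dots,e_d$, so that $e_1$ leads out of $U$ and $g$ lies between $e_d$
and $e_1$. For $j<d$, let $f_j$ be the facet between $e_j$ and $e_{j+1}$.
Given $i$, let $e_j=rn_i$ be the first edge leading into $U_i$. Then
$j\ge2$, and we set $g_i=f_{j-1}$. The facets $g,g_1,\dots,g_k$ are
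distinct.

Write $e_{j-1}=rw$. Neither $r$ nor $w$ is in $U_i$, so $g_i$ is an
entrance to $U_i$. Moreover, $g_i$ has a vertex $o_i\notin U$. If
$w\notin U$, take $o_i=w$. Otherwise $w$ and $n_i$ lie in different
components of $U\setminus\{r\}$, so $g_i$ is a quadrilateral whose fourth
vertex is outside $U$.

By~\eqref{eq:sep}, the sets $F(U_i)\cup\{g_i\}$ are pairwise disjoint. They
are contained in $F(U)\setminus\{g\}$. Call the other facets of
$F(U)\setminus\{g\}$ \emph{leftover}. Each leftover facet has a side
joining $r$ to another vertex of $U$; take such a side as its chord. Place
the stub at $x=r$, and then treat each component as follows.
\begin{itemize}
\item If $U_i=\{n_i\}$, give $g_i$ the chord $rn_i$ or the chord $ro_i$,
whichever makes the parity at $n_i$ correct.
\item If $|U_i|\ge2$, apply the induction hypothesis to $U_i$ and $g_i$,
with the prescribed parities adjusted for the leftover chords. If the
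resulting stub is at $x_i$, complete it to the chord $x_ir$ of $g_i$.
\end{itemize}
By~\eqref{eq:sep}, treating $U_i$ changes no degree in another component.
So every vertex of $U$ other than $r$ now has the correct parity, and every
chord is connected to $r$ or to a vertex outside $U$. If the parity at $r$
is also correct, we are done. Otherwise we consider three cases.
\begin{enumerate}
\item Suppose some $U_i$ has at least two vertices. Replace the chord
$x_ir$ of $g_i$ by $x_io_i$.

\item Suppose every $U_i$ is a single vertex and $g\cap U=\{r,s\}$. Then
$s=n_i$ for some $i$. Move the stub to $x=s$, and switch the chord of $g_i$
from $rs$ to $ro_i$ or vice versa. Either way, this chord joins $r$ to $x$
or to a vertex outside $U$.

\item Suppose every $U_i$ is a single vertex and $g\cap U=\{r\}$. Then
$e_d$ leads out of $U$. Let $e_j=rn$ be the last edge leading into $U$, so
that $j<d$ and $e_{j+1}=ro$ with $o\notin U$. The facet $f_j$ is not one of
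the $g_i$, and every $F(U_i)$ is empty. Thus $f_j$ is leftover, and its
chord is $rn$. Replace that chord by $on$.
\end{enumerate}
In each case, $r$ is the only vertex of $U$ whose parity changes, and (b)
holds.
\end{proof}

The recursion takes linear time. In the call for $U_i$, let $n_i$ play the
role of $r$, and let the side of $g_i$ from $n_i$ back to $r$ play the role
of $e_1$. The calls then follow a depth-first search of $U$ that scans the
edges at each vertex in cyclic order, and the sets $U_i$ are the subtrees
at the children of $r$. Once this search has been run, preorder and
postorder numbers decide membership in a subtree in constant time. The work
at each vertex is then proportional to its degree.

\begin{lemma}\label{lem:mesh}
Suppose a mesh has at least three vertices and contains a digon or a
triangle. Then every vertex set $T$ of even size is the set of odd-degree
vertices of some connected chord graph.
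\end{lemma}

\begin{proof}
Let $g$ be a digon or a triangle, let $o$ be one of its vertices, and let
$U$ consist of all vertices but $o$. The set $U$ is connected, because the
facets around $o$ link consecutive neighbors of $o$ by walks that avoid
$o$. Also, $g$ is an entrance to $U$.

The only facets outside $F(U)$ are digons at $o$. Give each of these,
other than $g$, its unique chord. Apply Lemma~\ref{lem:entrance} with the
parities specified by $T$, adjusted for those chords, and complete the stub
to the chord $xo$ of $g$. Every chord is now connected to $o$. The parity
at $o$ is correct because both $|T|$ and the sum of the degrees are even.
\end{proof}

\begin{theorem}\label{thm:closed}
Every connected closed $2$-manifold made of triangles and quadrilaterals
has a facet path.
\end{theorem}

\begin{proof}
Thicken one edge into a digon, and apply Lemma~\ref{lem:mesh} with
$T=\emptyset$. The resulting chord graph has an Euler circuit. Delete the
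chord of the digon from this circuit.
\end{proof}

\subsection{Boundary and Exceptional Facets}

Let $\M$ satisfy the hypotheses of Theorem~\ref{thm:main}. Its exceptional
facets are disjoint closed disks that avoid the boundary, so deleting their
interiors leaves a connected manifold $\M'$. By Theorem~\ref{thm:closed},
we may assume that $\M'$ has nonempty boundary.

Let $W$ be the set of vertices of parallelograms; these are all interior
vertices of $\M'$. Cut $\M'$ along every edge that has no end in $W$, and
call the resulting connected surfaces \emph{patches}. Each patch has its
own copies of the cut vertices and edges. Each patch has nonempty
boundary, and only triangles touch that boundary.

Given a chord graph on a patch, call two facets \emph{linked} if their
chords share an end, or if they are triangles with a common edge. The chord
graph is \emph{weakly connected} if any two facets are joined by a sequence
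of links.

\begin{lemma}\label{lem:patch}
Let $P$ be a patch and $T$ an even set of its vertices. Unless $P$ is a
single triangle and $T$ is empty, $T$ is the set of odd-degree vertices of
a weakly connected chord graph on $P$.
\end{lemma}

\begin{proof}
If $P$ is a single triangle, take $T$ as its chord. Otherwise every
triangle of $P$ has a vertex in $W$. A triangle with two vertices on the
boundary of $P$ therefore has the form $wbb'$, where $w\in W$ and $bb'$ is
a boundary edge. Contract each boundary cycle of $P$ to a single vertex.
The triangles $wbb'$ become digons, and all other facets keep distinct
corners. The result is a mesh that contains a digon and a quadrilateral.

Apply Lemma~\ref{lem:mesh}, asking for odd degree at the interior vertices
in $T$ and at those contracted cycles that contain an odd number of
vertices of $T$. Lift the chords back to $P$, giving each triangle $wbb'$
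either $wb$ or $wb'$. The interior vertices have the correct parity, and
each boundary cycle has an even number of incorrect vertices. Switching
between $wb$ and $wb'$ changes the parities of $b$ and $b'$ only, so one
pass around each cycle corrects them all.

The triangles touching any one boundary cycle are connected through common
edges. Since the chord graph of the mesh is connected, the chord graph of
$P$ is weakly connected.
\end{proof}

We now assemble the patches. Give each patch a \emph{target set} of
vertices, initially empty. For each end of each exceptional chord, put one
copy of that vertex in the target set of its patch. The target sets have
even total size. Choose a rooted spanning tree of the patches, where two
patches are adjacent if they share an edge of $\M'$, and process children
before their parents.

Suppose a patch $P$ shares the edge $uv$ with its parent. To \emph{toggle}
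$u$ is to change its membership in the target sets of both patches, using
the copies of $u$ on this edge. If the target set of $P$ has odd size,
toggle $u$. If $P$ is a single triangle and its target set is now empty,
toggle both $u$ and $v$. Then apply Lemma~\ref{lem:patch} to $P$.

Toggling preserves, for each vertex, the parity of the number of its copies
that lie in target sets. In particular, the root ends with an even target
set, and we apply Lemma~\ref{lem:patch} to it as well. If the root is a
single triangle with an empty target set, we instead give it a chord whose
two ends are not the two ends of an exceptional chord. This is possible
because the exceptional chords are pairwise disjoint.

Together with the exceptional chords, we now have a chord graph on $\M$.
All of its degrees are even, except at the two ends of the root's chord in
the last case.

To connect this graph, we use the flip of~\cite{DEEHO}. Suppose triangles
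$pqr$ and $qrs$ share the edge $qr$ and have their chords in different
components. Each chord contains $q$ or $r$, and the chords are disjoint, so
we may assume they are $pq$ and $rs$. Replace them by $pr$ and $qs$. No
degree changes. At least one of the two components has only even degrees,
and so stays connected when its chord is removed. The flip therefore merges
the two components.

Flip until any two triangles with a common edge have their chords in the
same component. By weak connectivity, the chords of each patch then lie in
one component. Adjacent patches meet along an edge between two triangles,
so all the chords of $\M'$ lie in one component. An exceptional chord
outside it would be a component by itself, and its ends would be the two
odd vertices. Our choice at the root excludes this. So the chord graph is
connected, and we have proved the following.

\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main}, any choice of chords in the
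exceptional facets extends to a facet path of $\M$.
\end{theorem}

The flips can be found in linear time: form a graph on the initial
components, with an arc for each pair of adjacent triangles, and flip once
for each arc of a spanning forest. All the other steps take linear time as
well. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:strip}.

% ----------------------------------------------------------------------
\section{Convex Facets}\label{sec:convex}

The truncated cube has no facet path, because it has too few octagons to
connect its triangles in sequence~\cite{DEEHO}. A count of this kind does
not by itself exclude a vertex-unfolding, which may branch and may use
chords that are not antipodal. We remove both freedoms by attaching large
facets that behave like half-planes.

\subsection{The Construction}

Fix $m\ge3$. Divide a convex $(m+2)$-gon in the plane $z=-1$ into $m$
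triangles by diagonals. Attach a solid pyramid below the polygon, with its
apex under an interior point. On each of the $m$ triangles erect a frustum,
whose top is obtained by shrinking the triangle by a factor of two about
its centroid and lifting it to the plane $z=0$. Call the resulting solid
the \emph{core}, and call the $3m$ top vertices \emph{sites}. Rotate the
core about the $z$-axis so that the sites have distinct $x$-coordinates and
no frustum edge is perpendicular to the $x$-axis.

Let $\eps>0$ be small. We perform three operations at each site $v$.

\begin{enumerate}
\item \emph{Truncate $v$} by the plane through the three points at
distance $\eps$ from $v$ along its edges. This creates a triangle
$\Delta_v$. After all truncations, each frustum has one \emph{top hexagon},
which lies at three sites, and three \emph{side hexagons}, each of which
lies at two sites.

\item \emph{Add a blade.} Let $D\subset\R^2$ be the nonconvex quadrilateral
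with consecutive vertices
\[
(0,\,2/\eps),\qquad(-\eps^2,\,-1/\eps),\qquad(0,\,1/\eps),\qquad
(\eps^2,\,-1/\eps).
\]
The \emph{blade} at $v$ is the solid
\[
\{\,v+t\,(p,1) : p\in D,\ \eps^3\le t\le 1/\eps\,\},
\]
together with a pyramid on its upper end with apex $v+(0,0,2/\eps)$. Its
four lateral trapezoids are \emph{fins}. Divide its lower end into two
triangles along the interior diagonal, and let $\Delta'_v$ be one of them.

\item \emph{Add a neck}, namely the convex hull of
$\Delta_v\cup\Delta'_v$. The \emph{neck facets} at $v$ are the facets of
this hull other than $\Delta_v$ and $\Delta'_v$, together with the second
triangle at the lower end of the blade.
\end{enumerate}
Let $P_\eps$ be the boundary of the resulting solid.

\begin{lemma}\label{lem:embed}
For all sufficiently small $\eps$, the surface $P_\eps$ is an embedded,
topologically convex polyhedron. It has at most $50m+2$ facets, each a
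convex polygon with at most six sides, and no two adjacent facets are
coplanar.
\end{lemma}

\begin{proof}
The lower end of the blade lies within distance $3\eps^2$ of $v$, whereas
the distance from $v$ to the plane of $\Delta_v$ is a positive constant
times $\eps$. So $\Delta'_v$ lies strictly on the same side of that plane
as $v$. Hence $\Delta_v$ is a facet of the neck, and the neck, which lies
within distance $\eps$ of $v$, meets the truncated core exactly in
$\Delta_v$. The core lies in $z\le0$ and the blade in $z\ge\eps^3$. Thus
the blade misses the core and meets the neck exactly in its facet
$\Delta'_v$. On the neck and blade at $v$, the $x$-coordinate is within
$\eps$ of that of $v$, so the additions at different sites are disjoint.

The solid is therefore a union of balls (the pyramid, truncated frustums,
necks, and blades) glued along triangles in the pattern of a tree, and
$P_\eps$ is an embedded sphere. Each ball has a $3$-connected graph, and
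gluing along a triangle preserves $3$-connectivity. By Steinitz's theorem,
$P_\eps$ is topologically convex.

A neck has six vertices, so it has at most six facets besides $\Delta_v$
and $\Delta'_v$, each a triangle or a convex quadrilateral. Each site thus
contributes at most seven neck facets, four fins, and four upper triangles.
The total is at most $(m+2)+4m+15\cdot3m=50m+2$.

Coplanarity needs checking only where a neck meets a hexagon or a fin. The
hexagons at $v$ lie in fixed nonvertical planes through $v$, which for
small $\eps$ contain no vertex of $\Delta'_v$. The planes of the fins pass
through $v$ and tend to the plane perpendicular to the $x$-axis, so for
small $\eps$ they contain no vertex of $\Delta_v$.
\end{proof}

\subsection{Counting Pieces}

Call the fins and upper triangles of the blades \emph{outer} facets, and
all other facets \emph{inner}. In a layout of $P_\eps$, a \emph{cluster} is
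a connected component of the hinge relation restricted to the inner facets.
A cluster \emph{reaches} a site $v$ if one of its facets is hinged to an
outer facet at $v$. Such a hinge necessarily joins a neck facet at $v$ to a
fin. In what follows, layouts may reflect facets, and hinges may cross.

\begin{lemma}\label{lem:cluster}
For all sufficiently small $\eps$, every layout of $P_\eps$ has the
following properties.
\begin{enumerate}
\item[(a)] No cluster reaches three sites.
\item[(b)] A cluster that reaches two sites contains a top hexagon or at
least two side hexagons.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose one of the properties fails for a sequence of layouts with
$\eps\to0$. We pass to subsequences freely; in particular, we assume that
the same sites and fins are involved throughout. Extend the placement of
each facet to an isometry of its whole plane. The inner facets are bounded
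in number and in diameter, so after translation the offending cluster stays
in a fixed disk.

A fin at $v$ is the part with $\eps^3\le z\le1/\eps$ of a planar sector
with apex $v$. The two rays of this sector tend to the positive and
negative $y$-directions, so its angle tends to $\pi$. The fin contains
every point of the sector whose distance from $v$ lies between $3\eps^2$
and $1/\eps$.

If the fin is hinged to the cluster, then its placed apex is within
$3\eps^2$ of the cluster. We may thus assume that the placed apex converges
to a point $a_v$, and that the direction of the placed bisector converges
too. These limits determine an open half-plane $H_v$ with $a_v$ on its
boundary. Each point of $H_v$ is eventually interior to the placed fin.
Since the fins do not overlap, the half-planes obtained from different
sites are disjoint. Two disjoint open half-planes have opposite inward
normals, so three cannot be pairwise disjoint. This proves (a).

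Now suppose the cluster reaches two sites $u$ and $v$. Apart from one
another, the only inner facets that share a vertex with the neck facets at
$v$ are the three hexagons at $v$. So the cluster contains a hexagon at
$v$, joined to the fin by a chain of neck facets at $v$. The same holds for
$u$. If (b) fails, the cluster contains just one hexagon, and it is a side
hexagon at both $u$ and $v$.

Before truncation, this hexagon was a trapezoid with short base $uv$. We
may assume that the placements of this trapezoid converge to a trapezoid
$Q$. Each of the two chains consists of at most seven facets of diameter at
most $2\eps$, so the short base of $Q$ has ends $a_u$ and $a_v$. Each
interior point of $Q$ is eventually interior to the placed hexagon, and so
lies in neither $H_u$ nor $H_v$.

Because $H_u$ and $H_v$ are disjoint, there is a nonzero linear function
$\ell$ with
\[
H_u=\{p:\ell(p)<\ell(a_u)\},\qquad H_v=\{p:\ell(p)>\ell(a_v)\}.
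\]
Thus $\ell(a_u)\le\ell\le\ell(a_v)$ on $Q$, and the difference
$w=\ell(a_v)-\ell(a_u)$ is positive since $Q$ has interior points. But the
long base of $Q$ is parallel to the short base and twice as long, so $\ell$
changes by $2w$ along it. This contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Choose $\eps$ small enough for Lemmas~\ref{lem:embed}
and~\ref{lem:cluster}, and consider any layout of $P_\eps$. Form a graph on
the $3m$ sites, with one arc for each cluster that reaches two sites. Outer
facets at different sites share no vertex, and no cluster reaches three
sites. Hence outer facets in the same piece of the layout belong to sites
in the same component of this graph.

Clusters are disjoint, and there are $m$ top hexagons and $3m$ side
hexagons. By Lemma~\ref{lem:cluster}(b), the graph has at most
$m+3m/2=5m/2$ arcs. It therefore has at least $3m-5m/2=m/2$ components, and
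the layout has at least $m/2>1$ pieces.
\end{proof}

% ----------------------------------------------------------------------
\section{Discussion}\label{sec:discussion}

The boundary condition in Theorem~\ref{thm:main} cannot be dropped, even
for a disk made of unit squares. Take a complete binary tree of depth $k$,
with one square for each node and one for each arc, and glue each arc
square to its two node squares along opposite sides. Removing an arc square
leaves two parts with no common vertex, so any simple path of hinges from
the root has length $O(k)$. A vertex-unfolding would thus pack more than
$2^k$ unit squares into a disk of radius $O(k)$, which is impossible for
large $k$.

For which $k$ does every polyhedron with convex facets of at most $k$ sides
have a vertex-unfolding? The answer is positive for $k=3$~\cite{DEEHO} and
negative for $k\ge6$ by Theorem~\ref{thm:no}. We have not been able to
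decide $k=4$ or $k=5$. For $k=4$, Theorem~\ref{thm:closed} supplies a facet
path, but the path may use sides that are not antipodal.

Finally, we do not know whether every \emph{convex} polyhedron has a
vertex-unfolding. Our construction gathers many nearly straight facet
angles in a small region, which requires negative curvature.

\end{document}
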